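\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Prb{\operatorname{\mathbb P}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\one{\boldsymbol1}
\newcommand\cP{\mathcal P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\bK{\overline K}
\newcommand\bP{\overline P}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Sharp bounds for consistent random vertex-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 05C60, 60G09}

\begin{document}

\begin{abstract}
Give every graph of order at most $n$ a random vertex-ordering, compatibly
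with isomorphisms and induced subgraphs. We show that the largest possible
total variation distance from the uniform ordering on a graph with $k$ vertices
is of order $\min\{1,k^{3/2}/n\}$, for all $3\le k\le n$. This answers the graph
case of a question of Angel, Kechris and Lyons. We also show that, for fixed
$k$, the order is exactly $1/n$ for every hereditary property covered by the
twin theorem of Balister, Bollob\'as and Janson, and we weaken the hypothesis
of that theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cP$ be a \emph{hereditary property}, that is, a class of finite graphs
closed under isomorphisms and induced subgraphs. A \emph{consistent model} on
$\cP$ gives each $G\in\cP$ a distribution $\Prb_G$ on the total orderings of
$V(G)$, in such a way that every embedding of a graph $H$ as an induced subgraph
of $G$ pulls $\Prb_G$ back to~$\Prb_H$. An \emph{$n$-model} on $\cP$ is a
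consistent model on the graphs of $\cP$ with at most $n$ vertices.

\begin{example}
Ordering the vertices by i.i.d.\ uniform labels from $[0,1]$ gives the
\emph{uniform} model. On a \emph{homogeneous} (complete or empty) graph,
symmetry forces every model to agree with this one.
\end{example}

The property $\cP$ is \emph{uniform} if it has no other consistent model. To
measure how strongly uniformity is forced, define
\[
 \delta_\cP(k,n)=\sup d_{\mathrm{TV}}(\Prb_H,\text{uniform}),
\]
where the supremum is over all $n$-models on $\cP$ and all $H\in\cP$ with $k$
vertices. If $\delta_\cP(k,n)\to0$ as $n\to\infty$ for each $k$, then $\cP$ is
uniform. Complementing all the graphs in $\cP$ does not change~$\delta_\cP$.

Angel, Kechris and Lyons \cite[Theorems 1.2 and 3.1]{AKL} proved that, for the
class of all graphs and $3\le k\le n$,
\begin{equation}\label{e:AKL}
 \frac cn\le\delta_\cP(k,n)\le C(k)\sqrt{\frac{\log n}{n}},
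\end{equation}
and they asked for the true size of this distance \cite[Question 1.3]{AKL}.
Balister, Bollob\'as and Janson \cite{BBJ} then found a general criterion for
uniformity. Two vertices are \emph{twins} if no third vertex is adjacent to
exactly one of them. Say that $\cP$ has the \emph{twin property} if every vertex
of every $G\in\cP$ can be replaced by some pair of twins (adjacent or not)
without leaving~$\cP$. Call a graph \emph{mixed} if it is neither a disjoint
union of cliques nor complete multipartite. Their main theorem
\cite[Theorem 1.3]{BBJ} says that $\cP$ is uniform if it has the twin property
and contains a mixed graph. Its proof uses de Finetti's theorem on infinite
graphs and gives no rate. Uniformity theorems for other structures have since
been proved by Jahel and Tsankov \cite{JT} and by Braunfeld, Jahel and
Marimon~\cite{BJM}, but as far as we know the gap in \eqref{e:AKL} has remained.

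Our first result gives the optimal rate in the twin theorem, with no additional
hypothesis. Throughout, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{t:twin}
Let $\cP$ be a hereditary property that has the twin property and contains a
mixed graph. Then, for $3\le k\le n$,
\[
 c\min\Bigl\{1,\frac{k^{3/2}}{n}\Bigr\}\le\delta_\cP(k,n)\le\frac{Ck^5}{n}.
\]
In particular, $\delta_\cP(k,n)=\Theta(1/n)$ for every fixed $k\ge3$.
\end{theorem}

The proof, in Section~\ref{s:templates}, is finite and elementary. With more
work we obtain the correct order in $k$ and $n$ simultaneously for many of these
properties. The \emph{paw} is a triangle with a pendant edge, and $P_j$ is the
path on $j$ vertices.

\begin{theorem}\label{t:sharp}
Let $\cP$ be a hereditary property that is closed under adding an isolated
vertex and under replacing a vertex by two non-adjacent twins. Suppose that
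$\cP$ contains $P_5$ or the paw. Then, for $3\le k\le n$,
\[
 c\min\Bigl\{1,\frac{k^{3/2}}{n}\Bigr\}\le\delta_\cP(k,n)
 \le C\min\Bigl\{1,\frac{k^{3/2}}{n}\Bigr\}.
\]
\end{theorem}

This applies to the class of all graphs, so it answers the question of
\cite{AKL} for graphs, up to an absolute constant. (We do not treat the
hypergraph case of that question.) Thus consistency up to order $n$ forces
asymptotic uniformity on $k$ vertices precisely when $k=o(n^{2/3})$. The theorem
also applies to $K_r$-free graphs ($r\ge3$), bipartite graphs, perfect graphs
and cographs, and by complementation to chordal graphs and interval graphs. It
is proved in Sections \ref{s:ruler} and~\ref{s:entropy}.

\begin{remark}
One might hope that the conclusion of Theorem~\ref{t:sharp} holds under the
hypothesis of Theorem~\ref{t:twin}. Theorem~\ref{t:counter} below shows that it
does not, and indeed that the assumption about $P_5$ or the paw cannot simply be
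dropped. We have not determined the best power of $k$ in the upper bound of
Theorem~\ref{t:twin}.
\end{remark}

For uniformity alone, it is enough to be able to duplicate two vertices of each
graph. Call a vertex of $G\in\cP$ \emph{expandable} if, for every $m$, it can be
replaced by a clique or an independent set of $m$ twins without leaving~$\cP$.

\begin{theorem}\label{t:two}
Let $\cP$ be a hereditary property in which every non-homogeneous graph has two
expandable vertices that are not twins. Then a consistent model on $\cP$ that is
uniform on all graphs of order $3$ is uniform. Moreover, $\cP$ is uniform if
either
\begin{enumerate}
\item[(i)] $\cP$ contains a mixed graph all of whose vertices can be expanded
simultaneously; or
\item[(ii)] $\cP$ contains all the graphs $K_{1,t}\cup\bK_t$, or all their
complements.
\end{enumerate}
\end{theorem}

By Lemma~\ref{l:template}, case (i) contains \cite[Theorem 1.3]{BBJ}.

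\begin{remark}
One expandable vertex would not suffice. In the class of induced subgraphs of
the graphs $K_{1,t}\cup\bK_t\cup K_3$, every non-homogeneous graph has an
expandable vertex. However, no graph in this class has two triangles, so
\cite[Theorem 2.4]{BBJ} gives a model that is uniform on the triangle-free
graphs of the class and non-uniform on $K_3\cup K_1$.
\end{remark}

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for
$x\lesssim y\lesssim x$. An ordering of $j$ vertices has $j+1$ \emph{gaps},
including the two unbounded ones. When further vertices are present, we regard a
gap as the interval of those vertices that fall into it.

\section{Some orderings that are far from uniform}\label{s:lower}

We begin with the construction behind both lower bounds.

\begin{theorem}\label{t:lower}
Suppose that a hereditary property $\cP$ contains $K_\ell\cup K_\ell$ for all
$\ell$, or $K_\ell\cup\bK_\ell$ for all~$\ell$. Then
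$\delta_\cP(k,n)\gtrsim\min\{1,k^{3/2}/n\}$ for $3\le k\le n$.
\end{theorem}

\begin{proof}
Let $N\in\{n,n+1\}$ be even. Given $G$, enlarge $V(G)$ to a set of size $N$ and
take a uniformly random perfect matching of this set. \emph{Glue} each matched
pair that is an edge of $G$ into a block, and let the other vertices of $G$ be
singleton blocks. Order the blocks uniformly, and then order each glued pair
uniformly. This is an $n$-model.

On $\bP_3$ the isolated vertex is in the middle with probability
$\frac13(1-\frac1{N-1})$, so the distance from uniform is at least $1/(3n)$.
The distance cannot increase on passing to an induced subgraph. It therefore
remains only to treat even $k=2\ell$ with $k_0\le k\le n^{2/3}$, for a large
constant~$k_0$.

Let $H\in\cP$ be $K_\ell\cup K_\ell$ or $K_\ell\cup\bK_\ell$, with $e$ edges,
and let $M$ be the number of glued pairs. Then
$\nu:=\E M=e/(N-1)\asymp k^2/n\le\sqrt k$. For $j\le3$ the $j$th factorial
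moment of $M$ is $O(\nu^j)$, so $\E M^2\lesssim\nu\sqrt k$ and
$\E M^3\lesssim\nu k$.

Let $Y$ count the edges whose ends are consecutive. We may generate the model
from a uniform ordering, independent of the matching, by moving one vertex of
each glued pair to a random side of its partner. Let $Y_0$ be the value of $Y$
before these moves, and put $Z=Y_0-\E Y_0$ and $W=Y-Y_0$. Moving a vertex changes
$Y$ by at most $3$. Hence $|W|\le3M$, and $\E Z^2\lesssim k$ by the Efron--Stein
inequality.

Given the matching, an unglued edge $xy$ has consecutive ends with probability
$2\omega_x\omega_y/(k-M)$, where $\omega_x$ is $\frac12$ for a glued vertex and
$1$ otherwise. Now $\omega_x\omega_y\ge\omega_x+\omega_y-1$, and glued vertices
have degree $\ell-1$. Also $\E Y_0=2e/k\ge(\ell-1)/2$ and $M\le k/2$. Therefore
\[
 \E(W\mid M)\ge M+\frac{2e-2M(\ell-1)}{k-M}-\frac{2e}{k}
 \ge M-\frac{3kM}{4(k-M)}\ge\frac M4-\frac{3M^2}{2k}.
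\]
Thus $\E W\ge\nu/5$ if $k_0$ is large. Put $\lambda=\theta/\sqrt k$. By the mean
value theorem, the bound $1-\cos x\le x^2/2$, and the independence of $Z$
and~$M$,
\[
 \E\sin(\lambda(Z+W))-\E\sin(\lambda Z)
 \ge\lambda\E W-\lambda^3\E\bigl(|W|(Z^2+W^2)\bigr)
 \ge\lambda\nu\bigl(\tfrac15-C\theta^2\bigr).
\]
For a small constant $\theta$, the right side is $\gtrsim k^{3/2}/n$. The left
side is at most twice the total variation distance.
\end{proof}

The next result is not used later. Let $\cP^*$ consist of the graphs
$K_{r,s}\cup\bK_t$ with $r,s,t\ge0$. This property satisfies the hypothesis of
Theorem~\ref{t:twin} and both closure conditions of Theorem~\ref{t:sharp}.

\begin{theorem}\label{t:counter}
Fix $\eta>0$, however small. If $k=3\ell\to\infty$ and $k^{3/2}/n\to\eta$, then
$\liminf\delta_{\cP^*}(k,n)\ge\frac12$.
\end{theorem}

\begin{proof}
We first couple two samples $\cA,\cB$, each consisting of $t$ i.i.d.\ uniform
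points of an interval, so that
\begin{equation}\label{e:coupling}
 \E\sum_{x\in\cA,\,y\in\cB}\sgn(y-x)=tf(t),
 \qquad\text{where } 0\le f(t)\to\infty.
\end{equation}
Cut the interval into $s$ equal parts. Let $\xi,\xi'$ be the two vectors of
counts, centred and multiplied by $\sqrt{s/t}$. Given the counts, place all the
points independently. Then $f(t)=s^{-1}\E(\xi^T\Sigma\xi')$, where
$\Sigma_{ij}=\sgn(j-i)$. As $t\to\infty$, the vector $\xi$ converges in law, with
its second moments, to a standard Gaussian vector $Z$ in the hyperplane
$\sum x_i=0$. So for any linear isometry $U$ of this hyperplane we can couple
the counts so that $(\xi,\xi')\to(Z,UZ)$ in~$L^2$. For the best $U$, the quantity
$\E(Z^T\Sigma UZ)$ is the trace norm of the compression of $\Sigma$ to the
hyperplane. The skew-circulant matrix $\Sigma$ has singular values
$|\cot((2j-1)\pi/2s)|$, $1\le j\le s$, which gives the classical order $s\log s$
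for its trace norm. Compression changes $\Sigma$ by a matrix of rank at most $2$
and norm~$O(s)$. Letting $s$ grow slowly, and using independent samples for
small $t$, we obtain~\eqref{e:coupling}.

Fix a large $L$ and cut $[0,1]$ into $\lfloor n/L\rfloor$ equal \emph{bins}. Let
$t_j$ be the bin counts of $n$ i.i.d.\ uniform points. Independently in each bin
$j$, generate two coupled samples of size~$t_j$. Overall this produces two sets,
each distributed as $n$ i.i.d.\ uniform points. Given a graph of $\cP^*$ with an
edge, name the two sides of its non-trivial component $A$ and $B$ at random.
Label the vertices of $A$ and $B$ by sampling without replacement from the first
and the second set, respectively. Give the set $I$ of isolated vertices fresh
uniform labels. If either side is deleted, the remaining labels are i.i.d. So
ordering by the labels, and ordering empty graphs uniformly, is an $n$-model.

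On $K_{\ell,\ell}\cup\bK_\ell$, let $Y$ be the number of occurrences of the
consecutive pattern $IABI$ minus the number of occurrences of $IBAI$. Then $|Y|$
does not depend on the naming of the sides. Under the uniform ordering $\E Y=0$,
and $\E Y^2\lesssim k$ by the Efron--Stein inequality. It suffices to show that,
for each $\Lambda$ and all large $L$, our model has
$\Prb(Y\ge\Lambda\sqrt k)\ge\frac12-o(1)$.

An \emph{$AB$-bin} is a bin with exactly two vertices, one from $A$ and one
from~$B$. Given the $t_j$ and the bin of each vertex, the orders inside the bins
are independent. In a bin with two vertices the order is uniform, except that in
an $AB$-bin it has bias $f(t_j)/t_j$. Reshuffle uniformly the $AB$-bins and the
bins with at least three vertices, and let $Y'$ be the new value of~$Y$. The
reshuffled ordering is invariant in law under reversal, so
$\Prb(Y'\ge0)\ge\frac12$. The expected number of vertices in bins with at least
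three vertices is $O(k^3L^2/n^2)$, which is bounded. The expected number of
$AB$-bins is $O(\eta L\sqrt k)$. Such a bin affects $Y$ only if it is
\emph{flanked}, meaning that both neighbouring vertices lie in $I$, and it then
contributes~$\pm1$. By Chebyshev's inequality,
\begin{equation}\label{e:flanked}
 Y-Y'=\sum_{j\text{ flanked}}f(t_j)/t_j+o(\sqrt k)
 \qquad\text{in probability}.
\end{equation}

With probability $1-o(1)$, at least half the bins have $L/2\le t_j\le2L$, and
every run of $w=\lceil n/(kL)\rceil$ consecutive bins has total count
$(1+o(1))n/k$. Condition on such counts. For a bin with $L/2\le t_j\le2L$, not
within $w$ bins of either end, consider the event that it is an $AB$-bin and that
each of the two adjoining runs contains exactly one vertex, which lies in~$I$.
The binomial and hypergeometric formulae show that this event has probability
$\asymp(kL/n)^2$. They also show that two such events have joint probability
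$1+o(1)$ times the product if the bins are more than $2w$ apart, and
$O((kL/n)^4)$ in any case. By the second moment method, with probability
$1-o(1)$ at least $c\eta L\sqrt k$ of these events occur. The sum in
\eqref{e:flanked} is then $\gtrsim\eta\sqrt k\min_{t\ge L/2}f(t)$, and so
exceeds $2\Lambda\sqrt k$ when $L$ is large.
\end{proof}

\section{Templates and the rate $1/n$}\label{s:templates}

As in \cite{BBJ}, a \emph{template} is a finite graph $T$ whose vertices are
marked \emph{full} or \emph{empty}. Its \emph{blow-up} $T_\infty$ is obtained by
replacing each vertex $x$ by an infinite set $W_x$ of twins, which is a clique if
$x$ is full and an independent set if $x$ is empty. We call $T$ a \emph{template
of} $\cP$ if all finite induced subgraphs of $T_\infty$ lie in~$\cP$. The
following observation is from the proof of \cite[Theorem 1.3]{BBJ}.

\begin{lemma}\label{l:template}
If $\cP$ has the twin property, then every $G\in\cP$ is the underlying graph of
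a template of~$\cP$.
\end{lemma}
\begin{proof}
Repeated twinning substitutes an arbitrarily large graph for each vertex of $G$.
By Ramsey's theorem these graphs may be taken homogeneous. One of the finitely
many markings then occurs for arbitrarily large sizes.
\end{proof}

Fix a model. For distinct vertices $u,v,w$, let
\[
 d(u;v,w)=\Prb(u\text{ lies between }v\text{ and }w)-\tfrac13.
\]
This vanishes on homogeneous triples. Let $a$ be its value when $u$ is the centre
of a $P_3$, and $b$ its value when $u$ is the isolated vertex of a~$\bP_3$. (If
one of these graphs is not in $\cP$, take the corresponding value to be $0$.) At
the other vertices of these two graphs the values are $-a/2$ and $-b/2$,
respectively. Since $\Prb(v<u)=\frac12$, we have
$\Prb(v,w<u)=\frac13-\frac12d(u;v,w)$. Hence, for weights $\lambda_v$ ($v\ne u$)
with sum zero,
\begin{equation}\label{e:square}
 \E\Bigl(\sum_v\lambda_v\one\{v<u\}\Bigr)^2
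 =\frac16\sum_v\lambda_v^2-\frac12\sum_{v\ne w}\lambda_v\lambda_w\,d(u;v,w).
\end{equation}

We identify a finite set $A$ of vertices with the uniform probability measure
on~$A$. Let $A,B$ be disjoint $m$-sets, and let $g$ run over the gaps of a set
$S$ of other vertices. Then $\sum_g|(A-B)(g)|$ is at most
$2\sum_{u\in S}|(A-B)(\{v:v<u\})|$, so \eqref{e:square} gives
\begin{equation}\label{e:gaps}
 \E\Bigl(\sum_g|(A-B)(g)|\Bigr)^2\lesssim|S|^2\Bigl(|a|+|b|+\frac1m\Bigr).
\end{equation}

\begin{lemma}\label{l:triples}
If $\cP$ has a template whose blow-up is mixed, then $|a|+|b|\lesssim1/n$ in
every $n$-model on~$\cP$.
\end{lemma}
\begin{proof}
Take such a template $T$ with as few vertices as possible. We claim that, up to
complementation, $T$ has vertices $x,y,z$, with $x,y$ non-adjacent, of one of
the following kinds.
\begin{enumerate}
\item[(I)] $x,y$ are empty, and $z$ is adjacent to $x$ but not to $y$.
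\item[(II)] $x,y$ are full, and $z$ is empty and adjacent to $x$ but not to $y$.
\item[(III)] $x,y$ are full, and $z$ is empty and adjacent to both.
\end{enumerate}
If $W_x\cup W_y$ is homogeneous for some $x\ne y$, then by minimality $x,y$ are
not twins, and we get~(I). Otherwise the full vertices form an independent set
and the empty vertices form a clique. As $T_\infty$ is mixed, both kinds occur
and $|T|\ge3$, so we may assume that two vertices are full. An edge between a
full and an empty vertex now gives (II) or~(III). If there is no such edge, then
there are two empty vertices, since $T_\infty$ is not a disjoint union of
cliques. We then get (III) in the complement.

We may assume that $n$ is large. Take fixed weights with
$\lambda_x+\lambda_y+\lambda_z=0$, and spread each $\lambda_i$ evenly over
$\lfloor n/4\rfloor$ vertices of~$W_i$. By \eqref{e:square}, for each
$u\in\{x,y,z\}$,
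\[
 Q_u:=\sum_{i,j\in\{x,y,z\}}\lambda_i\lambda_j\,d(u;i,j)\le C/n,
\]
where $d(u;i,j)$ refers to three distinct vertices from $W_u,W_i,W_j$. Put $t=1$
if $z$ is full and $t=0$ otherwise. Substituting the values of $d$ gives
\begin{align*}
 &\text{(I)}& Q_y&=b(2\lambda_x\lambda_z+t\lambda_z^2),&
 Q_x&=a\bigl((1-t)\lambda_z^2-\lambda_x\lambda_z\bigr)+O(|b|);\\
 &\text{(II)}& Q_y&=b(2\lambda_y^2-\lambda_z^2),&
 Q_z&=-a\lambda_x\lambda_z+O(|b|);\\
 &\text{(III)}& Q_z&=a(2\lambda_x\lambda_y+\lambda_z^2),&
 Q_x&=b(\lambda_y^2-\lambda_x\lambda_y)+O(|a|).
\end{align*}
Each of the six displayed quadratic forms takes both signs on the plane
$\lambda_x+\lambda_y+\lambda_z=0$. So in each case the first formula bounds one
of $|a|,|b|$ by $O(1/n)$, and the second then bounds the other.
\end{proof}

In \cite{BBJ} it is shown that an ordering of a blow-up is uniform as soon as it
is uniform on triples. Used directly, \eqref{e:gaps} gives a version of this with
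an error of order $n^{-1/2}$. The point of the next proof is that all terms of
that order cancel.

\begin{lemma}\label{l:cancel}
Suppose that an $n$-model on $\cP$ has $|a|+|b|\lesssim1/n$, and let $T$ be any
template of~$\cP$. Then the ordering of any $k\le n$ vertices of $T_\infty$ is
within $O(k^5/n)$ of uniform in total variation.
\end{lemma}
\begin{proof}
We may assume that $3\le k\le n/8$. Put $m=\lfloor n/8\rfloor$ and $\eta=k^2/n$.
Call the vertices of $T$ \emph{letters}. For letters $x_1,\dots,x_k$, let
$\mu(x_1,\dots,x_k)$ be the law of the ordering of $\{1,\dots,k\}$ induced by
distinct vertices $v_i\in W_{x_i}$. Extend $\mu$ multilinearly, so that an
argument may also be a \emph{difference} $x-y$ of letters. All error terms below
are in the $\ell^1$ norm, and by symmetry all statements apply to any positions
of the arguments.

\emph{Step 1: Two basic estimates.}
Let $\xi,\zeta$ be differences and $z_3,\dots,z_k$ letters, and put
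$\Phi(\xi,\zeta)=\mu(\xi,\zeta,z_3,\dots,z_k)$. Represent $\xi,\zeta$ by signed
measures $A-B$ and $A'-B'$, using four disjoint $m$-sets in the appropriate
sets~$W_x$. Let $\pi$ be an ordering that restricts to $\tau$ on $\{3,\dots,k\}$
and puts $1,2$ in the gaps $g,g'$ of~$\tau$. If $g\ne g'$, then averaging over
the choices of $v_1$ and $v_2$ gives
\[
 \Phi(\xi,\zeta)(\pi)
 =\E\bigl(\one\{v_3,\dots,v_k\text{ are ordered by }\tau\}\,
 \xi(g)\zeta(g')\bigr).
\]
If $g=g'$, the same expectation equals
$\Phi(\xi,\zeta)(\pi)+\Phi(\zeta,\xi)(\pi)$. By \eqref{e:gaps} and the
Cauchy--Schwarz inequality, the absolute values of these expectations sum
to~$O(\eta)$. Hence the orderings in which $1,2$ are not consecutive contribute
$O(\eta)$ to the norm of $\Phi(\xi,\zeta)$, and
\begin{equation}\label{e:skew}
 \Phi(\xi,\zeta)+\Phi(\zeta,\xi)=O(\eta).
\end{equation}
Among any three elements of an ordering, some two are not consecutive. So
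\begin{equation}\label{e:three}
 \mu(\,\cdots)=O(\eta)\quad\text{if exactly three arguments are differences.}
\end{equation}

\emph{Step 2: Two differences.}
Consider $\Phi(x-z,y-z)$ for letters $x,y,z$. By \eqref{e:skew} it is $O(\eta)$
if two of the letters coincide. By \eqref{e:skew} and bilinearity, permuting
$x,y,z$ changes it only by a sign and an error~$O(\eta)$. Two of the three pairs
from $\{x,y,z\}$ are both edges or both non-edges, so we may assume that $z$ is
adjacent to both or neither of $x,y$. By \eqref{e:three}, changing all the $z_i$
to $z$ costs $O(k\eta)$. After this change consistency gives
\[
 \mu(x,y,z,\dots,z)=\mu(y,x,z,\dots,z),\qquad
 \mu(x,z,\dots,z)=\mu(y,z,\dots,z),
\]
and so $\Phi(x-z,y-z)=\Phi(y-z,x-z)$. By \eqref{e:skew}, both sides are
$O(\eta)$. Using bilinearity once more, we conclude that
\begin{equation}\label{e:twodiff}
 \mu(\,\cdots)=O(k\eta)\quad\text{if exactly two arguments are differences.}
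\end{equation}

\emph{Step 3: One difference.}
For distinct letters $x,y$, put $\Psi(z)=\mu(x-y,z,\dots,z)$. By
\eqref{e:twodiff}, any $\mu(x-y,z_2,\dots,z_k)$ is within $O(k^2\eta)$ of both
$\Psi(x)$ and~$\Psi(y)$. If $x,y$ have the same mark, then exchanging $W_x$ and
$W_y$ shows that $\Psi(x)=-\Psi(y)$. If they have different marks, then one of
them, say $x$, is such that $W_x$ together with one vertex of $W_y$ is
homogeneous; in that case $\Psi(x)=0$. In both cases
$\mu(x-y,z_2,\dots,z_k)=O(k^2\eta)$.

Changing the letters one at a time now gives
$\mu(x_1,\dots,x_k)=\mu(x_1,\dots,x_1)+O(k^3\eta)$, and $\mu(x_1,\dots,x_1)$ is
uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twin}]
The upper bound follows from Lemmas \ref{l:template}--\ref{l:cancel}. A template
with a mixed blow-up has vertices $x,y$ for which $W_x\cup W_y$ is not
homogeneous. After complementing if necessary, $x,y$ are non-adjacent and at
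least one is full. Theorem~\ref{t:lower} then gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Take a consistent model with $a=b=0$. Let $\Gamma$ be a graph consisting of an
infinite set $R$ of mutual twins and a finite set $S$, with all its finite induced
subgraphs in~$\cP$. We show by induction on $|S|$ that these subgraphs are
uniformly ordered. This suffices, since every non-homogeneous $G\in\cP$ has an
expandable vertex and so embeds in such a~$\Gamma$.

Let $R_0\subset R$ be finite, with $S\cup R_0$ not homogeneous, and let $B$ be an
$m$-subset of $R\setminus R_0$. The graph on $S\cup R_0\cup B$ has two expandable
vertices that are not twins, so one of them, $v$, lies in~$S$. Expand $v$ to an
$m$-set~$A$. Adding a random vertex of $A$ to $(S-v)\cup R_0$ gives the law of
the ordering of $S\cup R_0$. Adding a random vertex of $B$ gives the uniform law,
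by the induction hypothesis for $\Gamma-v$. By \eqref{e:gaps}, these laws differ
by $O(|S\cup R_0|/\sqrt m)$. Letting $m\to\infty$ completes the induction.

It remains to check that $a=b=0$ in cases (i) and~(ii). In case (i) this follows
from Lemma~\ref{l:triples}. In case (ii) we may assume that $\cP$ contains all
$K_{1,t}\cup\bK_t$. Let $z$ be the centre of the star, $A$ a set of $m$ leaves,
$B$ a set of $m$ isolated vertices, and $u$ another leaf or isolated vertex. As
$A\cup B\cup\{u\}$ is independent, \eqref{e:square} shows that
$(A-B)(\{v:v<u\})\to0$ in $L^2$. Multiplying by $\one\{z<u\}$ and taking
expectations gives $d(u;x,z)=d(u;y,z)$ for $x\in A$ and $y\in B$. For isolated
$u$ this says that $b=0$, and for a leaf $u$ it says that $a=b$.
\end{proof}

\section{Isolated vertices as a ruler}\label{s:ruler}

From now on $\cP$ satisfies the hypothesis of Theorem~\ref{t:sharp}, an $n$-model
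is fixed, and $m=\lfloor n/20\rfloor\ge1$. The closure conditions ensure that all
graphs constructed below lie in $\cP$, and each has fewer than $20m$ vertices.

Let $R$ be a set of $q$ isolated vertices, where $1\le q\le m$. Its $q+1$ gaps
are called \emph{cells}, and are indexed from left to right. A \emph{blob} is an
independent set of $m$ mutual twins, disjoint from~$R$; different blobs are
always disjoint. To each blob $A$ under discussion we attach its own new blob
$A^\circ$ of isolated vertices, and we write $\partial A$ for the signed measure
$A-A^\circ$. For a function $\phi$ on intervals of the ordering and a cell
$\kappa$, put $\phi^*(\kappa)=\max_{I\subseteq\kappa}|\phi(I)|$. We use $L^p$
norms only for $p\le8$.

\begin{lemma}\label{l:counts}
For every cell $\kappa$ and blob $A$ we have $\|A(\kappa)\|_8\lesssim1/q$. If $T$
is a set of at most $2q$ vertices outside $R$, then $M_\kappa=1+|T\cap\kappa|$
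satisfies $\|M_\kappa\|_4\lesssim1$.
\end{lemma}
\begin{proof}
The independent set $A\cup R$ is uniformly ordered. So $j$ given vertices of $A$
all lie in $\kappa$ with probability $j!/((q+1)\cdots(q+j))$, and the first bound
follows as $m\ge q$. Given $j\le4$ vertices of $T$, replace them by blobs
$A_1,\dots,A_j$. They all lie in $\kappa$ with probability
$\E\prod_iA_i(\kappa)$, which is $O(q^{-j})$ by H\"older's inequality. This gives
the second bound.
\end{proof}

The next lemma is a standard symmetrization argument.

\begin{lemma}\label{l:symm}
Let $A,A'$ be blobs and $Y\supseteq R$ a set of other vertices. Suppose that the
vertices of $A\cup A'$ are mutual twins in the graph induced on $Y\cup A\cup A'$.
Let $\psi(v)$ depend only on the ordering of $Y$ and the gap of $Y$
containing~$v$. Then, for $2\le p\le8$,
\[
 \Bigl\|\max_{I\subseteq\kappa}\Bigl|\int_I\psi\,d(A-A')\Bigr|\Bigr\|_p
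 \lesssim\frac1m\Bigl\|\Bigl(\sum_{v\in(A\cup A')\cap\kappa}\psi(v)^2
 \Bigr)^{1/2}\Bigr\|_p.
\]
\end{lemma}
\begin{proof}
Write $A=\{a_i\}$ and $A'=\{a_i'\}$. Each transposition $(a_i\,a_i')$ is an
automorphism of the induced graph. The left side is therefore unchanged if we
multiply the terms of $a_i$ and $a_i'$ by independent fair signs~$\eps_i$.
Condition on the ordering. The contribution of $A\cap I$ is then a difference of
two partial sums of a Rademacher series, as is that of $A'\cap I$. Apply Doob's
and Khintchine's inequalities to each series.
\end{proof}

Taking $Y=R$ and $\psi=1$, we get
\begin{equation}\label{e:osc}
 \|(A-A')^*(\kappa)\|_8\lesssim(qn)^{-1/2}
 \qquad\text{if $A\cup A'$ is independent.}
\end{equation}
If $O$ is a further blob of isolated vertices, then also
\begin{equation}\label{e:oscO}
 \Bigl\|\frac{(\partial A)^*(\kappa)^2}{1+|O\cap\kappa|}\Bigr\|_2
 \lesssim\frac1{n^2}.
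\end{equation}
To see this, take $Y=R\cup O$, $p=4$ and $\psi=t^{-1/2}$, where
$t=1+|O\cap\kappa|$. Given the ordering of $Y$, the number
$|(A\cup A^\circ)\cap\kappa|$ has mean at most $2t$ and second factorial moment
at most $4t(t+1)$, because $Y\cup A\cup A^\circ$ is uniformly ordered.

For signed measures $\xi,\zeta$ with disjoint supports and an interval $I$, let
\[
 J(\xi,\zeta)(I)=\sum_{x,y\in I,\ x<y}\xi(x)\zeta(y).
\]
Put $L_{AB}=J(\partial A,\partial B)$. The following lemma is the only place in
the upper bound where $P_5$ or the paw is needed.

\begin{lemma}\label{l:area}
For any two blobs $A,B$ and any cell $\kappa$, we have
$\|L_{AB}^*(\kappa)\|_4\lesssim1/(qn)$.
\end{lemma}
\begin{proof}
Write $\phi\approx\phi'$ if $\|(\phi-\phi')^*(\kappa)\|_4\lesssim1/(qn)$. Since
$L_{AB}(I)+L_{BA}(I)=\partial A(I)\,\partial B(I)$, the bound \eqref{e:osc} gives
\begin{equation}\label{e:anti}
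 L_{AB}\approx-L_{BA}.
\end{equation}

Suppose that $B\cup B'$ is independent and that $A$ is joined to both or neither
of the blobs $B,B'$. With $\psi(v)=\partial A(\{x\in\kappa:x<v\})$ we have
\[
 J(\partial A,B-B')(I)=\int_I\psi\,d(B-B')-\partial A(I^-)\,(B-B')(I),
\]
where $I^-$ is the part of $\kappa$ before~$I$. Apply Lemma~\ref{l:symm} to the
first term, with $Y=R\cup A\cup A^\circ$. As $|\psi|\le(\partial A)^*(\kappa)$,
the resulting $L^4$ bound is
$O\bigl(m^{-1}(qn)^{-1/2}(m/q)^{1/2}\bigr)=O(1/(qn))$. The second term is
controlled by~\eqref{e:osc}. Hence $J(\partial A,B-B')\approx0$.

If $A,B$ are not joined, take $B'=B^\circ$ to get $L_{AB}\approx0$. If $A$ is
joined to both $B$ and $B'$, apply the estimate to $B,B'$ and to
$B^\circ,B'^\circ$, and subtract. This gives
\begin{equation}\label{e:path}
 L_{AB}\approx L_{AB'}\qquad
 \text{if $B,A,B'$ is the blow-up of an induced path.}
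\end{equation}

By consistency, it is now enough to find one joined pair with $L_{AB}\approx0$.
In a blow-up of the path $12345$, \eqref{e:anti} and \eqref{e:path} give
$L_{12}\approx L_{32}\approx L_{34}\approx L_{54}$. The relation
$L_{12}\approx L_{54}$ does not involve blob~$3$. Once that blob is deleted,
blobs $4$ and $5$ can be exchanged by an automorphism, so also
$L_{12}\approx L_{45}$. Adding the two relations gives $L_{12}\approx0$.

In a blow-up of the paw with triangle $123$ and pendant edge $14$, we have
$L_{12}\approx L_{14}\approx L_{13}$. By the symmetry of the triangle,
$L_{ij}\approx L_{il}$ whenever $\{i,j,l\}=\{1,2,3\}$. Thus
$L_{12}\approx L_{13}\approx L_{23}\approx L_{21}\approx-L_{12}$, and again
$L_{12}\approx0$.
\end{proof}

Let $T$ be as in Lemma~\ref{l:counts}, and let $g$ run over the gaps of
$R\cup T$. The cell $\kappa$ contains $M_\kappa$ of these gaps. So the
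Cauchy--Schwarz inequality and the bounds above give
\begin{equation}\label{e:moments}
 \E\sum_g\partial A(g)^2\lesssim\frac1n,\qquad
 \E\sum_g\partial A(g)^4\lesssim\frac1{qn^2},\qquad
 \E\sum_gL_{AB}(g)^2\lesssim\frac1{qn^2}.
\end{equation}

\section{Entropy and the sharp bound}\label{s:entropy}

We shall insert the vertices one at a time and use the chain rule for relative
entropy, a tool also used for finite de Finetti theorems by Gavalakis and
Kontoyiannis~\cite{GK}. For probability vectors $p,u$, write
\[
 D(p\|u)=\sum p\log\frac pu,\qquad \Delta(p,u)=\sum\frac{(p-u)^2}{p+u},
\]
with $0/0=0$. Both are jointly convex, neither increases when outcomes are
merged, and $\Delta\le2D$.

A \emph{frame of order $k\ge1$} is a graph $F+v\in\cP$, where $F$ has $k$
vertices and $v$ is one more vertex, together with a set $R\subseteq V(F)$ of
$q\ge k/2$ vertices that are isolated in $F+v$. Put $S=V(F)\setminus R$, and let
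$\sigma$ be the random ordering of~$F$. For a gap $g$ of $\sigma$, let $p(g)$ be
the conditional probability given $\sigma$ that $v$ falls in~$g$. Let
$p^\circ(g)$ be the same for a new isolated vertex, and put
\[
 h(g)=p(g)-p^\circ(g),\qquad u(g)=\frac1{k+1}.
\]
For $k\le m$ define
\[
 \alpha(k)=\max\E\Delta(p,u),\qquad \beta(k)=\max\ j\E\sum_gh(g)^2,
\]
where both maxima are over all frames of all orders $j\le k$. If $v$ is replaced
by a blob $V$, then $h(g)=\E(\partial V(g)\mid\sigma)$. So \eqref{e:moments} and
Jensen's inequality give
\begin{equation}\label{e:apriori}
 \beta(k)\lesssim\frac kn,\qquad\text{and}\qquad
 \E\sum_gh(g)^4\lesssim\frac1{kn^2}\quad\text{for frames of order $k$.}
\end{equation}
Our aim is to improve the first bound to $\beta(k)\lesssim k^2/n^2$. Part (i) of
the next lemma will then give the theorem.

\begin{lemma}\label{l:exchange}
Let $\Gamma\in\cP$ have its vertex set partitioned as $R\cup S\cup X$, where $R$
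consists of $q\ge1$ isolated vertices, $|S|\le q\le m/3$, and $X$ is independent.
Let $\sigma,\rho$ be the orderings of $R\cup S$ and $R\cup X$. Let $D$ be the
relative entropy of the law of $(\sigma,\rho)$ with respect to its law under the
uniform ordering of~$\Gamma$.
\begin{enumerate}
\item[(i)] If $X=\emptyset$, then $D\lesssim q\,\beta(3q)$.
\item[(ii)] If $|X|=2m$ and $X$ contains a blob $O$ of isolated vertices, then
$D\lesssim q^2/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We exchange each vertex of $S=\{w_1,\dots,w_s\}$ for two isolated vertices. Let
$T_i$ consist of $w_1,\dots,w_i$ and $2(s-i)$ new isolated vertices. Define $D_i$
like $D$, with $T_i$ in place of~$S$. Then $D_s=D$, and $D_0=0$ because
$R\cup T_0\cup X$ is independent.

Fix $i\ge1$ and put $T=T_i-w_i$, so that $T_{i-1}$ is $T$ with two more isolated
vertices. Condition on the orderings of $R\cup T$ and $R\cup X$, and consider the
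gaps of $R\cup T$. Let $p$ be the conditional law of the gap containing~$w_i$.
Let $P$ be the conditional joint law of the gaps containing the two extra
isolated vertices, and let $p^\circ$ be its common marginal. Let $u$ and $Q$ be
the counterparts of $p$ and $P$ for the uniform ordering. By the chain rule,
\begin{equation}\label{e:chain}
 D_i-D_{i-1}\le\E\bigl(D(p\|u)-D(P\|Q)\bigr).
\end{equation}

To describe $u$ and $Q$, generate the uniform ordering by i.i.d.\ uniform labels.
Under our conditioning, the cell lengths are Dirichlet with parameters
$|X\cap\kappa|+M_\kappa$. The proportions in which the cells split into their
$M_\kappa$ gaps are Dirichlet$(1,\dots,1)$, independently of each other and of
the cell lengths. Now $u(g)$ is the mean length of $g$, and $Q(g,g')$ is the mean
product of the lengths of $g$ and~$g'$. Distinct coordinates of a Dirichlet
vector with positive integer parameters satisfy
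$\E(\xi\xi')\ge\frac12\E\xi\E\xi'$, and of course $\E\xi^2\ge(\E\xi)^2$. Whether
or not $g,g'$ lie in the same cell, it follows that
$Q(g,g')\ge\frac12u(g)u(g')$. So \eqref{e:chain} and Lemma~\ref{l:twoforone} give
\begin{equation}\label{e:step}
 D_i-D_{i-1}\lesssim\E\sum_g\frac{(p(g)-p^\circ(g))^2}{u(g)}.
\end{equation}

In case (i), $u$ is uniform. Adding the new isolated vertices to $R$ makes
$(R\cup T)+w_i$ a frame of order at most $3q$, so the right side of
\eqref{e:step} is at most $2\beta(3q)$.

In case (ii), a gap $g$ in the cell $\kappa$ has
$u(g)\ge(1+|O\cap\kappa|)/(nM_\kappa)$. Replace $w_i$ by a blob~$W$. Then
$p(g)-p^\circ(g)$ is the conditional mean of $\partial W(g)$. By Jensen's
inequality, Lemma~\ref{l:counts} and \eqref{e:oscO}, the right side of
\eqref{e:step} is at most
\[
 n\sum_\kappa\E\frac{M_\kappa^2\,(\partial W)^*(\kappa)^2}{1+|O\cap\kappa|}
 \lesssim\frac qn.
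\]
In both cases we finish by summing over~$i$.
\end{proof}

\begin{lemma}\label{l:alpha}
If $9k\le m$, then $\alpha(k)\lesssim\beta(9k)$.
\end{lemma}
\begin{proof}
Take a frame of order $j\le k$. Let $\Delta_i$ be the value of
$\E\Delta(p^\circ,u)$ after $i$ isolated vertices have been added to~$F$. Apply
Lemma~\ref{l:exchange}(i) to $F$ with $j+1$ isolated vertices added to~$R$. By the
chain rule,
\[
 \Delta_0+\dots+\Delta_j\lesssim j\,\beta(9j).
\]

We claim that the $\Delta_i$ cannot decrease quickly. At stage $i$ there are
$N=j+1+i$ gaps. Add the next isolated vertex, merge the two gaps beside it, and
average over its position. This takes the vector $p^\circ$ of stage $i+1$ to that
of stage $i$, and takes the uniform vector to $(1+p^\circ)/(N+1)$. Hence
\[
 \Delta_{i+1}\ge\E\Delta\Bigl(p^\circ,\frac{1+p^\circ}{N+1}\Bigr)
 \ge\frac{N^2}{(N+1)(N+2)}\,\Delta_i\ge\Bigl(\frac N{N+1}\Bigr)^3\Delta_i.
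\]
So $\Delta_i\ge\Delta_0/8$ for $i\le j$, and $\Delta_0\lesssim\beta(9k)$.
Finally, the function $(t-1)/\sqrt{t+1}$ is Lipschitz on $[0,\infty)$, and so
$\Delta(p,u)\lesssim\Delta(p^\circ,u)+\sum_gh(g)^2/u(g)$.
\end{proof}

We gain the extra factor $k/n$ in the next lemma. By
Lemma~\ref{l:exchange}(ii), the ordering of $F$ holds little information about
$m$ vertices together, and so it holds far less about any one of them.

\begin{lemma}\label{l:cells}
For a frame of order $k\le m/3$,
\[
 \E\sum_\kappa\frac{(p(\kappa)-p^\circ(\kappa))^2}{p(\kappa)+p^\circ(\kappa)}
 \lesssim\frac{k^2}{n^2},
\]
where $p(\kappa)$ and $p^\circ(\kappa)$ are the total masses of the gaps in the
cell~$\kappa$.
\end{lemma}
\begin{proof}
Let $\eps=(\eps_1,\dots,\eps_m)$ be independent fair signs. Add to $F$ an
independent set $X=O\cup\{x_1,\dots,x_m\}$. Here $O$ is a blob of isolated
vertices, and $x_i$ is a copy of $v$ if $\eps_i=1$ and is isolated otherwise.
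Order this graph according to the model. Lemma~\ref{l:exchange}(ii) applies for
every $\eps$, with the same reference law. So the mutual information satisfies
$I(\eps;(\sigma,\rho))\lesssim k^2/n$.

Let $\kappa_i$ be the cell containing $x_i$, which is determined by~$\rho$. As the
signs are independent,
\[
 \sum_{i=1}^mI(\eps_i;(\sigma,\kappa_i))\le I(\eps;(\sigma,\rho)).
\]
By consistency, the laws of $(\sigma,\kappa_i)$ given $\eps_i=1$ and $\eps_i=-1$
are $P_+=\Prb_F(\sigma)p(\kappa)$ and $P_-=\Prb_F(\sigma)p^\circ(\kappa)$. With
$\bar P=\frac12(P_++P_-)$, each term on the left therefore equals
$\frac12D(P_+\|\bar P)+\frac12D(P_-\|\bar P)\gtrsim\Delta(P_+,P_-)$. Hence
$\Delta(P_+,P_-)\lesssim k^2/(mn)$, as claimed.
\end{proof}

It remains to pass from cells to arbitrary gaps.

\begin{lemma}\label{l:beta}
If $3k\le m$, then
$\displaystyle\beta(k)\lesssim\frac{k^2}{n^2}+\frac kn\sqrt{\alpha(k)}$.
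\end{lemma}
\begin{proof}
The right side increases with $k$, so it suffices to consider frames of order
exactly~$k$. Let $b_0$, $b_1$, $b_2$ be the maxima over these frames of
$\E\sum h(g)^2$, where the sum is over, respectively, the gaps with no end in
$S$, the gaps with no left end in $S$, and all gaps. Put $\alpha=\alpha(k)$ and
$\theta=k/n^2+\sqrt\alpha/n$. We must prove that $b_2\lesssim\theta$. By
\eqref{e:apriori} and the Cauchy--Schwarz inequality, any random set $\cB$ of
gaps satisfies
\begin{equation}\label{e:bad}
 \E|\cB|\lesssim k\alpha\quad\Longrightarrow\quad
 \E\sum_{g\in\cB}h(g)^2\lesssim\theta.
\end{equation}

\emph{Step 1: $b_0\lesssim\theta$.}
A gap with no end in $S$ is a whole cell. By Lemma~\ref{l:cells}, such gaps with
$p+p^\circ\le4u$ contribute $O(k/n^2)$. The others have $p>2u$ or $p^\circ>2u$,
so there are at most $3(k+1)(\Delta(p,u)+\Delta(p^\circ,u))$ of them. Both
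divergences have mean at most $\alpha$, since the vertex $v$ of a frame may be
isolated. Now apply~\eqref{e:bad}.

\emph{Step 2: Making one vertex isolated.}
Fix $w\in S$. Form a second frame by deleting all edges at $w$ in $F+v$ and
moving $w$ into~$R$. Primes will refer to this frame. The ordering $\tau$ of
$F-w$ has the same law in both frames. Write $\sigma=(\tau,\gamma)$, where
$\gamma$ is the one of the $k$ gaps of $\tau$ that contains~$w$. Let $r(\gamma)$
and $r'(\gamma)$ be the conditional probabilities of $\gamma$ given $\tau$ in the
two frames.

Call $w$ \emph{bad} for $\sigma$ if $r(\gamma)<1/(2k)$ or
$r'(\gamma)>4r(\gamma)$. If the first condition holds, then $r(\gamma)$ is at most
three times the $\gamma$-term of $\Delta(r,1/k)$. If only the second holds, then
$r'(\gamma)>2/k$, and $r(\gamma)$ is at most three times the $\gamma$-term of
$\Delta(r',1/k)$. Since $(F-w)+w$ is a frame of order $k-1$, with or without the
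edges at $w$, it follows that
\begin{equation}\label{e:wbad}
 \Prb(w\text{ is bad})\lesssim\alpha.
\end{equation}

Let $h_w$ be the value of $h$ at the gap of $\sigma$ just after~$w$. Replace $w$
and $v$ by blobs $W$ and~$V$. By consistency,
\[
 r(\gamma)h_w=\E\bigl(J(W,\partial V)(\gamma)\mid\tau\bigr),\qquad
 r'(\gamma)h_w'=\E\bigl(J(W^\circ,\partial V)(\gamma)\mid\tau\bigr).
\]
The difference is $\E(L_{WV}(\gamma)\mid\tau)$. So when $w$ is not bad,
\[
 r(\gamma)h_w^2\le8r'(\gamma)(h_w')^2+4k\E\bigl(L_{WV}(\gamma)^2\mid\tau\bigr).
\]
Sum over $\gamma$, average over $\tau$, and use \eqref{e:moments}. For any set
$\cE$ of orderings of $V(F)$, this gives
\begin{equation}\label{e:compare}
 \E\bigl(h_w^2\,\one_\cE\,\one\{w\text{ is not bad}\}\bigr)
 \lesssim\E'\bigl((h_w')^2\,\one_\cE\bigr)+n^{-2}.
\end{equation}
The same holds for the gap just before $w$, with $L_{VW}$ in place of~$L_{WV}$.

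\emph{Step 3: All gaps.}
In the second frame the $q+1$ vertices of $R\cup\{w\}$ are interchangeable, and
the gaps just after them are all counted in~$b_1$. So
$\E'(h_w')^2\le b_1/(q+1)$. Sum \eqref{e:compare} over $w\in S$, with $\cE$ the
set of all orderings. The gaps just after bad vertices are handled by
\eqref{e:wbad} and~\eqref{e:bad}. We obtain $b_2\lesssim b_1+\theta$.

Next use the gap just before $w$, and let $\cE$ be the event that this gap has no
left end in~$S$. In the second frame such a gap is counted in $b_0$, so the same
argument gives $b_1\lesssim b_0+\theta$. With Step~1, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Both $P_5$ and the paw are mixed, so the lower bound is contained in
Theorem~\ref{t:twin}. For the upper bound we may assume that $3k\le m$, since
otherwise $k\gtrsim n$ and there is nothing to prove.

Let $t=\max_{1\le j\le m}\beta(j)n^2/j^2$. If $9j\le m$, then Lemmas
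\ref{l:alpha} and~\ref{l:beta} give $\beta(j)n^2/j^2\lesssim1+\sqrt t$. If
$m/9<j\le m$, then $\beta(j)n^2/j^2\lesssim1$ by~\eqref{e:apriori}. Hence
$t\lesssim1+\sqrt t$, and so $t\lesssim1$.

Now let $H\in\cP$ have $k$ vertices. Apply Lemma~\ref{l:exchange}(i) with
$S=V(H)$ and with $R$ a set of $k$ new isolated vertices. We get
\[
 D(\Prb_H\|\text{uniform})\lesssim k\,\beta(3k)\lesssim k^3/n^2.
\]
By Pinsker's inequality, the total variation distance is $O(k^{3/2}/n)$.
\end{proof}

\appendix
\section{An inequality for relative entropy}

\begin{lemma}\label{l:twoforone}
Let $p,p^\circ,u$ be probability vectors on a finite set, with $u>0$. Let $P$ and
$Q$ be laws of pairs, such that both marginals of $P$ equal $p^\circ$ and both
marginals of $Q$ equal~$u$. If $Q(g,g')\ge\frac12u(g)u(g')$ for all $g,g'$, then
\[
 D(p\|u)\le D(P\|Q)+C\sum_g\frac{(p(g)-p^\circ(g))^2}{u(g)}.
\]
\end{lemma}
\begin{proof}
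Let $d_H(p,u)=\|\sqrt p-\sqrt u\|_2$ be the Hellinger distance. Its square is
convex, is not increased by Markov kernels, and is at most $D(p\|u)$. Let
$K(g,g')=Q(g,g')/u(g)$. By hypothesis $K(g,\cdot)=\frac12u+\frac12K'(g,\cdot)$ for
a Markov kernel $K'$ with $uK'=u$. Therefore
$d_H(p^\circ K,u)^2\le\frac12d_H(p^\circ,u)^2$. Put $\eta=(1-2^{-1/2})^2$. Using
the chain rule, passing to second marginals, and applying the triangle
inequality, we obtain
\begin{equation}\label{e:gain}
 D(P\|Q)\ge D(p^\circ\|u)+D(p^\circ\|p^\circ K)
 \ge D(p^\circ\|u)+\eta\,d_H(p^\circ,u)^2.
\end{equation}

Let $\phi(x)=x\log x-x+1$, so that $0\le\phi(x)\le(x-1)^2$. We claim that, for
$x,y\ge0$,
\begin{equation}\label{e:phi}
 \phi(x)-\phi(y)\le\eta(\sqrt y-1)^2+C(x-y)^2.
\end{equation}
If $y\ge\frac14$, this follows from
\[
 \phi(x)-\phi(y)=(x-y)\log y+y\,\phi(x/y)\le4|x-y|\,|\sqrt y-1|+4(x-y)^2.
\]
If $y<\frac14$, then $\eta(\sqrt y-1)^2\ge\eta/4$. By uniform continuity of $\phi$
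on $[0,1]$, \eqref{e:phi} then holds whenever $|x-y|\le c$. When $|x-y|>c$ it
holds because $\phi(x)\le(1+|x-y|)^2\lesssim(x-y)^2$.

Apply \eqref{e:phi} with $x=p(g)/u(g)$ and $y=p^\circ(g)/u(g)$, multiply by
$u(g)$, and sum over~$g$. Together with \eqref{e:gain}, this proves the lemma.
\end{proof}

\end{document}
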